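\documentclass[letterpaper]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,url}

\newcommand{\UU}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\ap}{\mathsf{ap}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\fst}{\mathsf{pr}_1}
\newcommand{\snd}{\mathsf{pr}_2}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\pred}{\mathsf{pred}}
\newcommand{\case}{\mathsf{case}}
\newcommand{\rec}{\mathsf{rec}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Tri}{\mathsf{Tri}}
\newcommand{\Lim}{\mathsf{Lim}}
\newcommand{\Ext}{\mathsf{Ext}}
\newcommand{\Sort}{\mathsf{Sort}}
\newcommand{\El}{\mathsf{El}\,}
\newcommand{\J}{\mathsf J}
\newcommand{\tA}{\mathsf A}
\newcommand{\tD}{\mathsf D}
\newcommand{\tM}{\mathsf M}
\newcommand{\tS}{\mathsf S}
\newcommand{\dn}{{\downarrow}}

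\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{\textbf{Impredicative Encodings of\\ Higher Inductive-Inductive Types}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Awodey, Frey and Speight refined System F style encodings to obtain inductive
sets that eliminate into sets, and a circle that eliminates into $1$-types. We
show that their type theory, with nothing added, contains every higher
inductive-inductive type specified by a Kaposi--Kov\'acs signature without
equations between sorts. Constructors may be infinitary, of any dimension, and
indexed by large types. The encodings are homotopy-initial and admit dependent
elimination into the whole impredicative universe. If that universe is
univalent, equations between sorts are allowed as well. The same construction
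gives a homotopy-initial algebra for every endofunctor of the universe whose
composition law is associative.
\end{abstract}

\section{Introduction}

In System F, an inductive type can be defined by quantifying over all of its
algebras~\cite{GLT}. Such definitions also make sense in dependent type theory
with an impredicative universe $\UU$, but they do not provide induction
principles~\cite{Geu}. Awodey, Frey and Speight~\cite{AFS} recover induction by
adding naturality conditions, expressed with $\Sigma$-types and identity types.
They obtain an initial algebra for every endofunctor on the sets of $\UU$ and,
with a further coherence condition, a circle that eliminates into $1$-types.
Their method needs new conditions at each truncation level, and they leave open
the case of untruncated types such as $\mathsf S^2$.

Shulman~\cite{Shu18} found a way to avoid the truncation: finitely many
conditions yield an idempotent, which can be split by a sequential
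limit~\cite{Shu16}. This assumes a type of natural numbers with induction into
$\UU$. The method is developed in the theses of Ripoll Echeveste~\cite{Rip}, for
inductive types, and Volpe~\cite{Vol}, for higher inductive types. To our
knowledge, no previous encoding treats general higher inductive-inductive types.

In this article we treat the signatures of Kaposi and Kov\'acs~\cite{KK}. These
allow any finite number of sorts indexed over one another, recursive and
infinitary path constructors of any dimension, paths as arguments, and path
induction in the types of constructors. We also allow parameters and arities of
any size. Our main result, Theorem~\ref{thm:main}, is the following.
\begin{quote}\itshape
In the system of~\cite{AFS}, every signature without sort equations has an
algebra in $\UU$ whose type of morphisms to any algebra in $\UU$ is
contractible, and over which every displayed algebra in $\UU$ has a contractible
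type of sections. If $\UU$ is univalent, this holds for all signatures.
\end{quote}
No natural numbers or other inductive types are assumed. For ordinary and
indexed higher inductive types, the recursor computes definitionally on point
constructors, as it does in~\cite{AFS}. Neither the restriction to elimination
into $\UU$ nor the extra hypothesis for sort equations can simply be dropped.

The idea of splitting an idempotent is Shulman's. The difficulty in applying it
to a general signature is that it requires composites, limits and homotopies of
algebra morphisms, and already composition is left undefined in~\cite{KK}. We
obtain all of these from one lifting lemma, which reduces a construction on
algebras to the corresponding construction on types.

\paragraph*{Overview}
Section~\ref{sec:system} fixes the type theory. Section~\ref{sec:basic}
constructs the natural numbers and uses them to split idempotents.
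Section~\ref{sec:general} gives the encoding in an abstract setting and applies
it to endofunctors. Section~\ref{sec:hiit} treats signatures, and
Section~\ref{sec:concl} discusses the limits of the results.

\section{The Type Theory}\label{sec:system}

We use the system of~\cite{AFS}. It has $\Pi$-types, strong $\Sigma$-types,
intensional identity types and function extensionality, with the rules
of~\cite{HoTT}. Univalence is used only where we say so.

\paragraph*{Universes}
There is a cumulative hierarchy $\UU:\UU_0:\UU_1:\cdots$. The types in $\UU$ are
called \emph{small}. They are closed under $\Sigma$-types and identity types,
and $\prod_{x:A}B(x)$ is small whenever $B$ is a family of small types, whatever
the size of $A$. There is a small contractible type~\cite[\S3]{AFS}, which
serves as the empty iterated sum.

\paragraph*{Conventions}
The path $p\cdot q$ is $p$ followed by $q$. Juxtaposition denotes composition of
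functions, and also whiskering of a path between functions. We curry functions
and reorder iterated sums without comment. A \emph{singleton} is a type
$\sum_y(x=y)$; singletons are contractible. We freely use naturality of
homotopies, the criterion for fiberwise equivalences, and the characterization
of identity types by contractible total spaces \cite[2.4.3, 4.7.7, 5.8.2]{HoTT}.

\section{Basic Encodings}\label{sec:basic}

\subsection{Natural numbers}

The natural numbers of~\cite{AFS} are shown there to eliminate into sets. We
need elimination into all small types. Let
$C\defeq\prod_{X:\UU}X\to(X\to X)\to X$, with the usual $0$ and $S$. Call
$P:C\to\UU$ \emph{inductive} if it comes with elements of $P(0)$ and
$\prod_cP(c)\to P(Sc)$. The family
\[
\mathsf{Ind}(c)\defeq\prod_{P:C\to\UU}P(0)\to
\Big(\prod_{x:C}P(x)\to P(Sx)\Big)\to P(c)
\]
is small and inductive. Recursion into $\sum_c\mathsf{Ind}(c)$, followed by the
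first projection, gives $e:C\to C$ with $e0\equiv0$ and $e(Sc)\equiv S(ec)$,
such that
\begin{equation}\label{eq:ind}
\text{every inductive family is inhabited at $ex$, for all $x:C$.}
\end{equation}
Our encoding is
\[
\N\defeq\sum_{c:C}(ec=c),\qquad 0\defeq(0,\refl),\qquad
\suc(c,q)\defeq(Sc,\ap_S\,q).
\]

\begin{lemma}\label{lem:nat}
The type $\N$ is a set and admits dependent elimination into every family
$\N\to\UU$, with propositional $\beta$-rules.
\end{lemma}

\begin{proof}
Put $\case(c;y,z)\defeq c\,C\,y\,(\lambda w.z)$. Let $\pred$ be Kleene's
predecessor: iterate $w\mapsto(\snd w,S(\snd w))$ from $(0,0)$ and take the
first component. Then $\pred(S0)\equiv0$ and $\pred(SSc)\equiv S(\pred(Sc))$.
The product of the following five families of $c$ is therefore inductive:
\begin{equation}\label{eq:five}
\begin{gathered}
ec=c,\qquad \pred(Sc)=c,\qquad \textstyle\prod_y\case(c;y,y)=y,\\
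\case(c;0,c)=c,\qquad \case(c;c,S(e(\pred\,c)))=c.
\end{gathered}
\end{equation}
By \eqref{eq:ind}, they hold whenever $c$ is of the form $ex$.

Say that $g$ \emph{kills loops at $x$} if $\ap_g\,\ell=\refl$ for all
$\ell:x=x$. This property is invariant under homotopy. For $\phi:C\to C\to C$
and $\ell:x=x$ we have
\[
\ap_{\lambda y.\phi(y,y)}\,\ell=\ap_{\phi(-,x)}\,\ell\cdot\ap_{\phi(x,-)}\,\ell,
\]
so the diagonal of $\phi$ kills loops at $x$ if both partial maps do. We claim
that the family ``$ec=c$ and $e$ kills loops at $c$'' is inductive.

At $0$, take $\phi(x,y)\defeq\case(ex;0,ey)$. By \eqref{eq:five}, its diagonal
is homotopic to $e$, and both partial maps at $0$ are homotopic to constants. At
$Sc$, take
\[
\phi(x,y)\defeq\case\big(ex;\ ey,\ S(e(\pred(ey)))\big).
\]
Again the diagonal is homotopic to $e$. The two branches of $\phi(-,Sc)$ are
equal, so this map is homotopic to a constant. The other partial map is
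$S\circ e\circ(\pred\circ e)$. It kills loops at $Sc$, because $\pred(e(Sc))=c$
and $e$ kills loops at $c$. This proves the claim.

If $q:ec=c$, then by \eqref{eq:ind} and transport every inductive family is
inhabited at $c$. In particular $e$ kills loops at $c$. So for any $q':ec=c$ the
type
\begin{equation}\label{eq:natpath}
\big((c,q)=(c,q')\big)\ \simeq\ \sum_{\ell:c=c}(\ap_e\,\ell\cdot q'=q\cdot\ell)
\ \simeq\ \sum_{\ell:c=c}(q'=q\cdot\ell)
\end{equation}
is contractible. Hence $\N$ is a set.

Let $P:\N\to\UU$ come with a base case and a step. The family
$c\mapsto\sum_{q':ec=c}P(c,q')$ is inductive. For $(c,q):\N$ we thus get an
element of some $P(c,q')$, and by \eqref{eq:natpath} one of $P(c,q)$. This is
induction without $\beta$-rules. To obtain those, define $f:\N\to\sum_nP(n)$ by
recursion on the underlying Church numeral. Induction gives
$h_n:\fst(fn)=n$, and we transport $\snd(fn)$ along $h_n$. Since $\N$ is a set,
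$h_0=\refl$ and $h_{\suc\,n}=\ap_\suc\,h_n$, and the $\beta$-rules follow.
\end{proof}

\subsection{Splitting idempotents}

The next lemma is a variant of \cite[Theorem~5.3]{Shu16}, which in turn adapts a
result of Lurie. We allow two different witnesses of idempotence, and we include
the whole proof to show that Lemma~\ref{lem:nat} suffices for it.

\begin{lemma}\label{lem:split}
Let $X$ be small and $e:X\to X$. Suppose that $\eta,\varepsilon:ee\sim e$
satisfy $\ap_e(\eta\,x)=\varepsilon(ex)$ for all $x$. Put
\[
T\defeq\sum_{a:\N\to X}\prod_{n:\N}(e\,a_{n+1}=a_n),\qquad
\iota(a,\alpha)\defeq a_0.
\]
Then $e\iota\sim\iota$, and $\iota$ has a left inverse.
\end{lemma}

\begin{proof}
Naturality of $\varepsilon$ along $\eta\,x$ gives
$\ap_{ee}(\eta\,x)\cdot\varepsilon(ex)=\varepsilon(eex)\cdot\ap_e(\eta\,x)$. By
the hypothesis and cancellation, $\ap_e(\varepsilon(ex))=\varepsilon(eex)$.
Therefore $I'(x)\defeq\varepsilon(eex)\cdot\varepsilon(ex):e^4x=e^2x$ satisfies
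$\ap_{ee}(I'x)=I'(eex)$. Transporting along $ee=e$, we obtain $I:ee\sim e$ with
$\ap_e(Ix)=I(ex)$.

Define $r:X\to T$ by $r(x)\defeq(\lambda n.ex,\lambda n.Ix)$. Given
$(a,\alpha):T$, put
\[
\beta_n\defeq(\ap_e\,\alpha_n)^{-1}\cdot I(a_{n+1}):e\,a_n=e\,a_{n+1}.
\]
The coherence and naturality of $I$ give
\begin{equation}\label{eq:beta}
\ap_e\,\beta_n=(\ap_{ee}\,\alpha_n)^{-1}\cdot I(e\,a_{n+1})
=I(a_n)\cdot(\ap_e\,\alpha_n)^{-1}.
\end{equation}
Define $\zeta_n:e\,a_0=e\,a_n$ with $\zeta_0=\refl$ and
$\zeta_{n+1}=\zeta_n\cdot\beta_n$. By \eqref{eq:beta} we have
$\ap_e\,\beta_n\cdot I(a_{n+1})=I(a_n)\cdot\beta_n$, so induction gives
$\ap_e\,\zeta_n\cdot I(a_n)=I(a_0)\cdot\zeta_n$.

Put $\xi_n\defeq\zeta_n\cdot\beta_n\cdot\alpha_n:e\,a_0=a_n$. By \eqref{eq:beta}
again, $\ap_e\,\xi_n=I(a_0)\cdot\zeta_n$, whence
\[
\ap_e\,\xi_{n+1}\cdot\alpha_n=I(a_0)\cdot\xi_n.
\]
These equations make $\xi$ a path $r(a_0)=(a,\alpha)$. Finally, $\xi_0$
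witnesses $e\iota\sim\iota$.
\end{proof}

\section{General Inductive Types}\label{sec:general}

\subsection{Refining a weakly initial algebra}

The encoding uses very little of the structure of a category of algebras. A
\emph{system} consists of a type $\Alg$, types $\Hom(A,B)$ of morphisms, and
types $\Tri(f,g,h)$ of \emph{triangles}, for morphisms $f:A\to B$, $g:B\to C$
and $h:A\to C$. A \emph{carrier} assigns a small type $|A|$ to each algebra, a
function $|f|$ to each morphism, and a homotopy $|t|:|g|\,|f|\sim|h|$ to each
triangle. A system may come with several carriers, possibly depending on
parameters. We often omit the bars on morphisms and triangles.

A \emph{diagram} consists of finitely many families of vertices, edges and
triangles. Each family is indexed by an arbitrary type, and boundaries are given
by functions between the index types. Vertices $v$ are labelled by algebras
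$A_v$, edges $k:u\to v$ by morphisms $f_k:A_u\to A_v$, and triangles with edges
$k:u\to v$, $l:v\to w$, $m:u\to w$ by elements $t:\Tri(f_k,f_l,f_m)$. For a
given carrier, let $\Lim$ be the type of families
\begin{equation}\label{eq:lim}
x_v:|A_v|,\qquad p_k:f_k\,x_u=x_v,\qquad
\tau_t:\ap_{f_l}\,p_k\cdot p_l=t(x_u)\cdot p_m.
\end{equation}
It is small by impredicativity. The system is \emph{complete} if it has the
following two operations.
\begin{enumerate}
\item[(C1)] For composable $f,g$ there are a morphism $g\circ f$ and a triangle
in $\Tri(f,g,g\circ f)$.
\item[(C2)] Each diagram has a \emph{limit}. This is an algebra $L$ with
morphisms $\pi_v:L\to A_v$, triangles in $\Tri(\pi_u,f_k,\pi_v)$ and, for each
carrier, an equivalence $|L|\simeq\Lim$ whose component at $v$ is homotopic to
$|\pi_v|$.
\end{enumerate}
We do not require identities, associativity, or a universal property of $L$.

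\begin{theorem}\label{thm:abstract}
A complete system has an algebra $H$ with morphisms $\rec_A:H\to A$ for all $A$,
such that $|k|\sim\id$ for every $k:\Hom(H,H)$ and every carrier. Moreover, $H$
is a limit and the $\rec_A$ are among its projections.
\end{theorem}

\begin{proof}
The algebras below do not depend on the carrier, so we fix one for the
calculations. Let $W$ be the limit of the diagram with a vertex for each algebra
and no edges. It has a morphism to every algebra.

Let $E$ be the limit of the diagram with one vertex $W$ and a loop for each
$h:\Hom(W,W)$. It comes with $\pi:E\to W$ and $\theta_h:\Tri(\pi,h,\pi)$. Take
$r:W\to E$, and put $e\defeq\pi\circ r$, with $\kappa:\Tri(r,\pi,e)$. On
carriers,
\begin{equation}\label{eq:absorb}
he\sim h\pi r\sim\pi r\sim e\qquad\text{for all }h:\Hom(W,W).
\end{equation}

Next let $D$ be the limit of the diagram with two vertices $W,E$, three edges
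$r,\pi,e$, and two triangles $\kappa,\theta_e$. A point of $|D|$ gives $w:|W|$,
$z:|E|$ and paths $a:rw=z$, $b:\pi z=w$, $p:ew=w$ with
\[
\ap_\pi\,a\cdot b=\kappa(w)\cdot p,\qquad
\ap_e\,b\cdot p=\theta_e(z)\cdot b.
\]
By path induction assume that $a$ is $\refl$. Substituting the first equation
into the second and cancelling $p$, we find $\ap_e\,p=\varepsilon(w)$, where
\[
\varepsilon(w)\defeq(\ap_e\,\kappa(w))^{-1}\cdot\theta_e(rw)\cdot\kappa(w):eew=ew.
\]
So the projection $d:D\to W$ takes values at which the family
\[
G(w)\defeq\sum_{p:ew=w}\big(\ap_e\,p=\varepsilon(w)\big)
\]
is inhabited. Take $r':W\to D$. By \eqref{eq:absorb} for $d\circ r'$, we have
$dr'e\sim e$, so we obtain an element of $\prod_wG(ew)$. This is exactly the
hypothesis of Lemma~\ref{lem:split}.

Finally, form the $\N$-indexed tower
$W\xleftarrow{e}W\xleftarrow{e}\cdots$. For every algebra $A$, add a vertex $A$
and an edge to it from vertex $0$ of the tower. Let $H$ be the limit of this
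diagram, $\rec_A$ its projection to the new vertex $A$, and $\iota:H\to W$ its
projection to vertex $0$. The added vertices and edges contribute singletons to
\eqref{eq:lim}. So by Lemma~\ref{lem:split}, $e\iota\sim\iota$ and $|\iota|$ has
a left inverse.

Take $s:W\to H$, and let $k:\Hom(H,H)$. Applying \eqref{eq:absorb} to
$\iota\circ(k\circ s)$ gives
\[
\iota ks\iota\sim\iota kse\iota\sim e\iota\sim\iota,
\]
so $ks\iota\sim\id$. The same argument without $k$ gives $s\iota\sim\id$. Hence
$|k|\sim\id$.
\end{proof}

\subsection{Initial algebras of endofunctors}

Let $\mathcal V$ be $\UU$ or its subuniverse of $n$-types. An \emph{endofunctor}
of $\mathcal V$ consists of $F:\mathcal V\to\mathcal V$, an action on functions,
paths $F\id=\id$ and $\mu_{g,f}:Fg\,Ff=F(gf)$, and an associativity law
\begin{equation}\label{eq:assoc}
(\mu_{h,g}\,Ff)\cdot\mu_{hg,f}=(Fh\,\mu_{g,f})\cdot\mu_{h,gf}.
\end{equation}
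No unit coherence or higher coherence is required. An algebra is a pair
$(A,\alpha:FA\to A)$. A morphism $(A,\alpha)\to(B,\beta)$ is a function $f$ with
a path $\varphi_f:f\alpha=\beta\,Ff$. For sets, \eqref{eq:assoc} is automatic,
so the case $n=0$ of the next theorem is the initial algebra theorem
of~\cite[\S4.1]{AFS}.

\begin{theorem}\label{thm:functor}
Every endofunctor of $\mathcal V$ has an algebra $(H,\mathsf{in})$ from which
the type of morphisms to any algebra $(A,\alpha)$ is contractible. The recursor
satisfies $\rec_A(\mathsf{in}\,u)\equiv\alpha(F(\rec_A)\,u)$.
\end{theorem}

\begin{proof}
For an algebra $(A,\alpha)$ and a function $x:Y\to A$, write
$\widehat x\defeq\alpha\,Fx$. For a morphism $f:(A,\alpha)\to(B,\beta)$ put
\[
\langle f,x\rangle\defeq(\varphi_f\,Fx)\cdot(\beta\,\mu_{f,x})
\ :\ f\,\widehat x=\widehat{fx}.
\]
Define composition by
$\varphi_{g\circ f}\defeq(g\,\varphi_f)\cdot\langle g,f\rangle$. If $g$ has
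codomain $(C,\gamma)$, then \eqref{eq:assoc} and naturality of $\varphi_g$ give
\begin{align}
\langle g\circ f,x\rangle
&=(g\,\varphi_f\,Fx)\cdot(\varphi_g\,Ff\,Fx)\cdot(\gamma\,Fg\,\mu_{f,x})
 \cdot(\gamma\,\mu_{g,fx})\notag\\
&=(g\,\varphi_f\,Fx)\cdot(g\beta\,\mu_{f,x})\cdot(\varphi_g\,F(fx))
 \cdot(\gamma\,\mu_{g,fx})\notag\\
&=g\langle f,x\rangle\cdot\langle g,fx\rangle.\label{eq:hat}
\end{align}
In particular, composition is associative. Let
$\Tri(f,g,h)\defeq(g\circ f=h)$, and take the underlying type as carrier. Then
(C1) holds.

For (C2), a \emph{cone} with apex $Y$ consists of functions $x_v:Y\to A_v$,
paths $p_k:f_kx_u=x_v$, and paths $(f_l\,p_k)\cdot p_l=(t\,x_u)\cdot p_m$. By
function extensionality there is a cone with apex $L\defeq\Lim$ such that
precomposition is an equivalence from functions $Y\to L$ to cones with apex $Y$.
Note that $L$ lies in $\mathcal V$.

Any cone with apex $Y$ gives one with apex $FY$, with components $\widehat x_v$
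and
\[
\widehat p_k\defeq\langle f_k,x_u\rangle\cdot\ap_{\widehat{(-)}}\,p_k.
\]
Indeed, after path induction on $t$, $p_k$ and $p_l$, the given triangle
equation says $p_m=\refl$, and the required one is \eqref{eq:hat}. Applied to
the universal cone, this gives $\lambda:FL\to L$ with
$x_v(\lambda u)\equiv\widehat x_v(u)$, and an identification of the universal
cone precomposed with $\lambda$ with the new cone. The vertex and edge
components of this identification are paths
\[
\varphi_v:x_v\lambda=\widehat x_v,\qquad
(p_k\,\lambda)\cdot\varphi_v=(f_k\,\varphi_u)\cdot\widehat p_k.
\]
The first makes $\pi_v\defeq(x_v,\varphi_v)$ a morphism. The second says that
$p_k$ is a path $f_k\circ\pi_u=\pi_v$ of morphisms. Thus the system is complete,
and Theorem~\ref{thm:abstract} provides $H$ and $\rec_A$ with the stated
$\beta$-rule.

Let $f,g:H\to A$ be morphisms. The limit of this parallel pair gives
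$\pi:E\to H$ with $f\circ\pi=g\circ\pi$. So $f\circ k=g\circ k$, where
$k\defeq\pi\circ\rec_E$. The function $k$ is equal to the identity, so $k$ and
$Fk$ are equivalences. Precomposition with the morphism $k$ is the map
\[
(f,\varphi_f)\ \mapsto\
\big(fk,\ (f\,\varphi_k)\cdot(\varphi_f\,Fk)\cdot(\alpha\,\mu_{f,k})\big),
\]
which is an equivalence on the base and on each fiber. Hence $f=g$.
\end{proof}

\section{Higher Inductive-Inductive Types}\label{sec:hiit}

\subsection{Signatures}

We recall the definitions of~\cite[\S2]{KK}. A \emph{signature} is a context in
an auxiliary type theory. That theory may refer to types $I$ and terms of the
system of Section~\ref{sec:system}, which we now call the \emph{host}. Its types
are
\[
\Sort,\qquad \El a,\qquad (x:a)\to B,\qquad (i:I)\to B,\qquad a=_{\Sort}b,
\]
where $a,b:\Sort$ and $x:\El a$. The last form is a \emph{sort equation}. The
universe $\Sort$ is closed under identity types $t=_au$ and under
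\emph{infinitary products} $(i:I)\to b$. The remaining terms are variables,
applications for the three kinds of product, and $\refl$, $\J$ and $\J\beta$ for
the two kinds of equality. Given a motive $c(y,z):\Sort$, where $z:t=y$, and
given $d:\El c(t,\refl)$, we have
\[
\J(d,y,z):\El c(y,z),\qquad \J\beta:\El(\J(d,t,\refl)=d).
\]
There is no abstraction, and there are no definitional computation rules. Host
expressions never depend on signature variables. We take terms to be fully
annotated. For example, the $2$-sphere is specified by
\[
S:\Sort,\quad \mathsf{base}:\El S,\quad
\mathsf{surf}:\El(\refl_{\mathsf{base}}=\refl_{\mathsf{base}}).
\]

Kaposi and Kov\'acs define four translations into the host. For a signature
$\Omega$ they give the algebras $\Omega^\tA$, the displayed algebras
$\Omega^\tD(\gamma)$ (motives and methods), the morphisms
$\Omega^\tM(\gamma_0,\gamma_1)$, and the sections $\Omega^\tS(\gamma,\gamma^\tD)$
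(eliminators with propositional $\beta$-rules). We take sorts and motives in
$\UU$, and read translated contexts as telescopes. The basic clauses are
\[
\begin{array}{c|cccc}
&\tA&\tD&\tM&\tS\\\hline
\Sort&\UU&X\to\UU&X_0\to X_1&\prod_{x:X}X^\tD x\\
\El a&a^\tA&a^\tD x&a^\tM x_0=x_1&a^\tS x=x^\tD.
\end{array}
\]
We need the following about the other clauses.
\begin{itemize}
\item The type $(x:a)\to B$ becomes a product over $x$ under $\tA$, and over
$x,x^\tD$ under $\tD$. Under $\tM$ it becomes a product over $x_0$, with
$(x_1,x^\tM)$ set to $(a^\tM x_0,\refl)$, and application is defined by path
induction on $x^\tM$. The same is done for $\tS$.
\item Products over host types are translated pointwise. For infinitary
products, application under $\tM$ and $\tS$ evaluates a path between functions
at a point.
\item The sort $t=_au$ becomes an identity type under $\tA$ and a type of
dependent paths under $\tD$. Under $\tM$ it becomes
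$p\mapsto(t^\tM)^{-1}\cdot\ap_{a^\tM}\,p\cdot u^\tM$, and under $\tS$ the
dependent version of this map.
\item A sort equation becomes an identity type under $\tA$. Over reflexivity
paths, its other translations are equivalent to $a^\tD=b^\tD$, $a^\tM=b^\tM$ and
$a^\tS=b^\tS$. For both kinds of equality, $\refl^\tA$ and $\refl^\tD$ are
reflexivity.
\end{itemize}
By~\cite[\S\S5--8]{KK}, these clauses extend to all terms, preserving typing and
commuting with substitution. In~\cite{KK} the types $I$ are small. We drop this
restriction: by impredicativity the same clauses remain well typed.

\subsection{Shapes}

We need further translations, describing homotopies between morphisms and higher
cells. A \emph{shape} is a finite poset $P$ of \emph{cells} with a translation
for each cell $p$. Each variable $x$ has a copy $x_p$, each type $A$ gives a
host family $A_p(x_{<p})$, and each term $t:A$ gives $t_p:A_p(t_{<p})$. These
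mention only copies of variables at cells in $\dn p\defeq\{q\mid q\le p\}$, and
they commute definitionally with substitution. The types $(\El a)_p$ are small.
Minimal cells are called \emph{vertices} and carry the translation $\tA$.

For a down-closed $L\subseteq P$, let $A(L)$ be the iterated sum of the $A_p$
for $p\in L$, and let $t_L:A(L)$ be the tuple of the $t_p$. We write $a(L)$ for
$(\El a)(L)$. In particular, each $X:\Sort(L)$ has a small type $X(L)$ of
elements. A shape must satisfy two conditions, with witnesses that commute with
substitution.
\begin{enumerate}
\item[($\Pi$)] Application $f_p\mapsto\lambda x.(f\,x)_p$ is an equivalence
\[
((x:a)\to B)_p(f_{<p})\ \simeq\prod_{x:a(\dn p)}B_p((f\,x)_{<p}),
\]
and likewise, with $\prod_{i:I}$, for the two products over host types.
\item[($=$)] For $t:A$, where $A$ is $\El a$ or $\Sort$, the type
$\sum_{y_p}(t=y)_p(\refl_{<p})$ is contractible, where $y_{<p}\defeq t_{<p}$.
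\end{enumerate}
In ($=$) and below, we omit $\mathsf{El}$ from an equality used as a type.

Adding one cell at a time, ($=$) shows that $\sum_{y:A(L)}(t=y)(L)$ is
contractible. Hence $\refl\mapsto\refl_L$ defines an equivalence
$(t_L=u_L)\simeq(t=u)(L)$, and $\sum_{x:A(L)}(x=u)(L)$ is contractible too.

The \emph{arrow} is the shape with two vertices $0,1$ below a cell carrying
$\tM$. The \emph{section shape} is the chain $0<1<m$ carrying $\tA,\tD,\tS$. For
these, ($\Pi$) follows from the clauses above by contracting singletons and by
function extensionality. The type in ($=$) is equivalent to a singleton; for
$\tM$, for instance, it is $\sum_{y^\tM}((t^\tM)^{-1}\cdot\refl\cdot
y^\tM=\refl)$. Shapes can be glued along common down-closed subsets, since the
data at $p$ involve only $\dn p$.

Let $q$ be maximal in $P$, put $N\defeq P\setminus\{q\}$, and let $P+\sigma$ be
$P$ with a new top cell. We call $\sigma$ a \emph{graph cell with output $q$} if
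\begin{equation}\label{eq:graph}
\Sort_\sigma(X)\equiv\prod_{x:X(N)}(\El X)_q(x_{<q}),\qquad
(\El a)_\sigma(x_N,x_q)\equiv(a_\sigma\,x_N=x_q).
\end{equation}
Thus the components $(x_q,x_\sigma)$ of an element form a singleton. Both $\tM$
and $\tS$ are graph cells.

\begin{lemma}\label{lem:graph}
Every shape $P$ with a maximal cell $q$ extends by a graph cell with output $q$.
\end{lemma}

\begin{proof}
Write $P'\defeq P+\sigma$. We define the translation at $\sigma$ by recursion on
syntax, starting from \eqref{eq:graph}.

\emph{Products of types.} Define $((x:a)\to B)_\sigma$ and
$((i:I)\to B)_\sigma$ to be the right-hand sides of ($\Pi$), and translate
application by application.

\emph{Infinitary products.} Let $c$ be $(i:I)\to b$, and let $\mathsf{app}$ be
the equivalence ($\Pi$) for $c$ at $q$. Put
$c_\sigma(f_N)\defeq\mathsf{app}^{-1}(\lambda i.\,b_\sigma(f\,i)_N)$. Then
\[
(c_\sigma f_N=f_q)\ \simeq\ \prod_{i:I}\big(b_\sigma(f\,i)_N=(f\,i)_q\big).
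\]
We translate application by this equivalence, so ($\Pi$) holds.

\emph{Identity types.} Let $t:\El a$, and let $Z$ be the type of pairs $y:a(P')$
and $z:(t=y)(N)$. It is contractible, because $(y_N,z)$ ranges over a
contractible type and $(y_q,y_\sigma)$ over a singleton. The family
$(\El(t=y))_q(z_{<q})$ over $Z$ has the element $\refl_q$ at
$(t_{P'},\refl_N)$. So it has a section $k$ with a path
$k(t_{P'},\refl_N)=\refl_q$. Translate the sort $t=_au$ by
$\lambda z.\,k(u_{P'},z)$, and $\refl$ by this path. The type
$\sum_y(t=y)(P')$ is $Z$ extended by the singleton $(z_q,z_\sigma)$, so it is
contractible. So is $\sum_y(t=y)(P)$. The fibers of the projection between them
are therefore contractible, which gives ($=$).

\emph{Sort equations.} Define $(a=b)_\sigma(z)$ to be the identity type
\[
(a_P,\refl_P,a_\sigma)=(b_P,z,b_\sigma)\quad\text{in}\quad
\sum_{Y:\Sort(P)}(a=Y)(P)\times\Sort_\sigma(Y),
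\]
and translate $\refl$ by reflexivity. The total space over $P'$ is a singleton,
and ($=$) follows as before.

\emph{Path induction.} Given $t$, $c$ and $d$, we need a function
\[
j:\prod_{(y,z)}(\El c(y,z))_\sigma\big(\J(d,y,z)_P\big),
\]
where $(y,z)$ ranges over $\sum_y(t=y)(P')$. We also need
$\beta:(\El(x=d))_\sigma(\J\beta_P)$, where $x_P\defeq\J(d,t,\refl)_P$ and
$x_\sigma\defeq j(t_{P'},\refl_{P'})$. The map $j\mapsto x_\sigma$ is an
equivalence, since the domain of $j$ is contractible. The pairs
$(x_\sigma,\beta)$ form a fiber of the projection
$\sum_x(x=d)(P')\to\sum_x(x=d)(P)$ between contractible types. So the type of
pairs $(j,\beta)$ is contractible, and we use its center to translate $\J$ and
$\J\beta$.

Each clause and each witness is a fixed host construction. Its inputs are the
translations at $\sigma$ of immediate subexpressions, and the translations and
witnesses at lower cells of expressions built from those subexpressions and
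fresh variables. By induction, all of them commute with substitution. The theory
of signatures has no further equations to check.
\end{proof}

We fix this choice of graph cell, except that we use $\tM$ over two vertices and
$\tS$ over the chain $\tA,\tD$.

\subsection{Lifting constructions from types to algebras}

A \emph{complex} $K$ is a finite list of families of cells. Each family has an
index type in the host and a shape with a top cell. Each lower cell $r$ of that
shape is attached to an earlier family of shape $\dn r$ by a function between
index types. The attaching functions must commute definitionally; they may
identify different faces of a cell. Shapes are examples of complexes. A
\emph{subcomplex} is a sublist closed under attaching.

For a context $\Delta$, let $\Delta(K)$ be the iterated sum, over the list, of
the products over the index types of the translations of $\Delta$. Given
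$\delta:\Delta(K)$, define $A(K)$, $a(K)$ and $t_K$ in the same way. The type
$a(K)$ is small. Each cell $p$ of $K$ gives a restriction $A(K)\to A(\dn p)$,
where $\dn p$ denotes the shape of $p$. Adding one family at a time, ($=$) and
($\Pi$) give equivalences
\begin{equation}\label{eq:lex}
(t_K=u_K)\simeq(t=u)(K),\qquad ((i:I)\to b)(K)\simeq\prod_{i:I}b(K),
\end{equation}
which commute with restriction to subcomplexes.

Let $L\subseteq K$ be a subcomplex. We define when an element of $A(K)$ is
\emph{$L$-determined}, by recursion on $A$. For $X:\Sort(K)$, this means that
$X(K)\to X(L)$ is an equivalence. For $\El a$ and for sort equations there is no
condition. For the two products of types, it means that all the values
$(f\,x)_K$, respectively $(f\,i)_K$, are $L$-determined. An element of
$\Delta(K)$ is $L$-determined if its entries are. All these conditions are
propositions.

A \emph{telescope} over $\Delta$ is a context extension
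$\Xi=(x_1:\El a_1,\dots,x_n:\El a_n)$, possibly with additional host parameters.

\begin{lemma}\label{lem:det}
An element $\delta:\Delta(K)$ is $L$-determined if and only if
$\Xi(K)\to\Xi(L)$ is an equivalence for every telescope $\Xi$. In that case
$a_K$ is $L$-determined for every $a:\Sort$ over $\Delta$.
\end{lemma}

\begin{proof}
Let $\delta$ be $L$-determined. A term $a:\Sort$ is a variable applied to
arguments, an identity type, or an infinitary product. In the first case
$a(K)\to a(L)$ is an equivalence by hypothesis. In the other two it is one by
\eqref{eq:lex} and induction. The claim for $\Xi$ follows by induction on its
length.

Conversely, take an entry of $\Delta$ whose type ends in $\Sort$, and apply it
to fresh variables. This gives a sort $a$ over a telescope $\Xi$. Restriction is
an equivalence for $\Xi$ and for $(\Xi,y:\El a)$, hence also on the fibers
$a(K)\to a(L)$.
\end{proof}

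Now let $L\subseteq K\subseteq K'$ be complexes. Call an element over $K'$
\emph{good} if it is $K$-determined and its restriction to $K$ is
$L$-determined.

\begin{lemma}[Lifting Lemma]\label{lem:lift}
Suppose that
\begin{enumerate}
\item[(a)] for every good $X:\Sort(K')$ and every cell $p$ of $K'$ outside $K$,
the restriction $X(K')\to X(\dn p)$ is an equivalence;
\item[(b)] every $L$-determined $X:\Sort(K)$ has a good extension to $K'$.
\end{enumerate}
Then for every signature $\Delta$ without sort equations, every $L$-determined
$\delta:\Delta(K)$ has a good extension. If the type of good extensions in (b)
is always contractible, then so is that of $\delta$, and $\Delta$ may have sort
equations.
\end{lemma}

\begin{proof}
We extend one entry at a time. Fix a good $\delta':\Delta(K')$, a type $B$ over
$\Delta$, and an $L$-determined $f:B(K)$. Let $\Ext_B(f)$ be the type of good
extensions of $f$. We show by induction on $B$ that it is inhabited,
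respectively contractible.

For $\Sort$, this is (b). For $\El a$, it is a fiber of $a(K')\to a(K)$, which
is contractible by Lemma~\ref{lem:det}.

For a sort equation $a=b$, it is by \eqref{eq:lex} a fiber of the map
$(a_{K'}=b_{K'})\to(a_K=b_K)$. Both $a_{K'}$ and $b_{K'}$ are good, by
Lemma~\ref{lem:det}. The stronger form of (b) says that restriction is an
equivalence from the subtype of good elements of $\Sort(K')$ to the subtype of
$L$-determined elements of $\Sort(K)$. So the fiber is contractible.

For $(x:a)\to B$, let $p$ be a new cell. By ($\Pi$), and by (a) applied to
$a_{K'}$, application gives equivalences
\[
((x:a)\to B)_p(f_{<p})\ \simeq\prod_{x:a(\dn p)}B_p((f\,x)_{<p})
\ \simeq\prod_{x:a(K')}B_p((f\,x)_{<p}).
\]
The last domain does not depend on $p$. We can therefore move the product over
$x$ outside the sums and products over the new cells. By the definition of
goodness, we obtain
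\begin{equation}\label{eq:ext}
\Ext_{(x:a)\to B}(f)\ \simeq\prod_{x:a(K')}\Ext_B\big((f\,x)_K\big).
\end{equation}
Since $(\delta',x)$ is good and $(f\,x)_K$ is $L$-determined, the induction
hypothesis applies to each factor. The case $(i:I)\to B$ is the same, with $I$
in place of $a(K')$.
\end{proof}

\subsection{Limits and cells of algebras}

Fix a signature $\Omega$. If it has sort equations, assume that $\UU$ is
univalent. We apply the Lifting Lemma three times.

The \emph{cone} $K^\triangleleft$ on a complex $K$ has a new vertex $c$, the
\emph{apex}, and a new cell $q^*$ for each cell $q$ of $K$. The shape of $q^*$
consists of $c$ and the cells $r,r^*$ for $r$ in the shape $\dn q$. Its top cell
$q^*$ is the graph cell with output $q$. For a vertex $v$, the cell $v^*$ is
thus an arrow from $c$ to $v$.

\begin{lemma}\label{lem:cone}
Every element of $\Omega(K^\triangleleft)$ is $\{c\}$-determined. Every element
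of $\Omega(K)$ has a $K$-determined extension to $K^\triangleleft$.
\end{lemma}

\begin{proof}
Put $N_q\defeq\dn q^*\setminus\{q,q^*\}$. For $X':\Sort(K^\triangleleft)$,
contract the singletons $(x_r,x_{r^*})$ from the last to the first. This shows
that $X'(K^\triangleleft)$, $X'(\dn q^*)$ and $X'(N_q)$ all project equivalently
to $X'_c$. The first claim follows, and so does hypothesis (a), with
$L\defeq K$.

For (b), fix $X:\Sort(K)$ and $Y:\UU$. Consider triples $(X',\phi,\psi)$, where
$X'$ extends $X$ with apex $Y$, where $\phi:Y\to X(K)$, and where $\psi$
supplies components at the starred cells, so that
$y\mapsto(y,\phi y,\psi y)$ is a map $Y\to X'(K^\triangleleft)$.

For fixed $X'$, the pairs $(\phi,\psi)$ are the sections of the equivalence
$X'(K^\triangleleft)\to Y$, so they form a contractible type.

For fixed $\phi$, the pairs $(X',\psi)$ also form a contractible type. Indeed,
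suppose that their components are given for the families before $q$. They define
a map $\chi:Y\to X'(N_q)$. It is a section of the projection to $Y$, and hence
an equivalence. The next components are a function $X'_{q^*}$ and a homotopy
\[
\psi_{q^*}:\prod_{y:Y}X'_{q^*}(\chi y)=(\phi y)_q.
\]
Such pairs form a fiber of precomposition with $\chi$, which is contractible.

Extensions with apex $Y$ therefore correspond to maps $\phi:Y\to X(K)$, and an
extension is good exactly when $\phi$ is an equivalence. So the type of good
extensions is equivalent to $\sum_{Y:\UU}(Y\simeq X(K))$. This is inhabited
because $X(K)$ is small, and it is contractible if $\UU$ is univalent.
\end{proof}

\begin{lemma}\label{lem:define}
Let $K$ be a shape and $P\subseteq K$ down-closed. Let $\sigma$ be a graph cell
over $P$ with output $q$, and put $N\defeq P\setminus\{q\}$. If
$\gamma:\Omega(K)$ is $N$-determined, then it extends to $\sigma$, and further
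to the graph cell $\tau$ over $K\cup\{\sigma\}$ with output $\sigma$.
\end{lemma}

\begin{proof}
Take $L\defeq N$ and $K'\defeq K\cup\{\sigma,\tau\}$. Every $X:\Sort(K')$ is
$K$-determined, since $(x_\sigma,x_\tau)$ is a singleton. Hypothesis (a) is
trivial for $\tau$. It holds for $\sigma$ because, for good $X$, both $X(K')$
and $X(\dn\sigma)$ project equivalently to $X(N)$. An extension of an
$N$-determined $X:\Sort(K)$ consists of a function $X_\sigma$ and a homotopy
$X_\tau:\prod_{x:X(K)}(X_\sigma\,x_N=x_q)$. These form a fiber of precomposition
with the equivalence $X(K)\to X(N)$, which is contractible.
\end{proof}

Let $Q$ be the arrow or the section shape, with top cell $m$. Let $Q_2$ be $Q$
with a second copy $m'$ of $m$, and let $\sigma$ be the graph cell over $Q_2$
with output $m'$. For parallel morphisms or sections $f,g$, we call an element of
$\Omega_\sigma(f,g)$ a \emph{bigon} from $f$ to $g$.

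\begin{lemma}\label{lem:bigon}
For every morphism or section $f$, the type $\sum_g\Omega_\sigma(f,g)$ is
contractible.
\end{lemma}

\begin{proof}
Take $L\defeq K\defeq Q$ and $K'\defeq Q_2+\sigma$. For any $X:\Sort(K')$, the
types $X(Q)$, $X(\dn m')$ and $X(K')$ project equivalently to $X_0$. So every
$X$ is good, and (a) holds. An extension of $X:\Sort(Q)$ is a function $g$ with
an element of $\prod_{x:X(Q)}(g\,x_0=x_1)$, or equivalently with a homotopy
$g\sim X_m$. The type of such pairs is contractible.
\end{proof}

We now define a system. Put $\Alg\defeq\Omega^\tA$ and $\Hom\defeq\Omega^\tM$.
Let $\partial$ be the shape with vertices $0,1,2$ and arrows $f:0\to1$,
$g:1\to2$, $h:0\to2$. Let $\Tri$ be the translation of $\Omega$ at the graph
cell over $\partial$ with output $g$. The resulting shape is the cone on an
arrow.

Each telescope $\Xi$ over $\Omega$ gives a carrier, with
$|\gamma|\defeq\Xi^\tA(\gamma)$. For any graph cell $\sigma$ with output $q$,
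the type $\sum_{x_q}\Xi_\sigma(x_N,x_q)$ is an iterated singleton. So a morphism
$f$ induces a function $|f|$ with $\Xi_f(x,y)\simeq(|f|\,x=y)$. Under these
equivalences, an element of $\Xi(\partial)$ consists of $x,y,z$ and paths
$p:fx=y$, $p':gy=z$, $p'':hx=z$. For a triangle $t$, the family $\Xi_t$ says
that $p'$ equals a certain path depending on $x,y,z,p,p''$. Let $|t|(x)$ be that
path when $p$ and $p''$ are $\refl$. Path induction on $p$ and $p''$ gives
\begin{equation}\label{eq:tri}
\Xi_t(x,y,z,p,p',p'')\ \simeq\ \big(\ap_g\,p\cdot p'=|t|(x)\cdot p''\big).
\end{equation}

\begin{lemma}\label{lem:complete}
This system is complete.
\end{lemma}

\begin{proof}
A composable pair $f,g$ is $\{0\}$-determined. Lemma~\ref{lem:define}, with
$P=\{0,2\}$, extends it by a morphism $h$ and a graph cell over $\partial$ with
output $h$. On the resulting shape, and on $N\defeq\partial\setminus\{g\}$,
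every sort is $\{0\}$-determined, by contracting singletons. So the extension is
$N$-determined. A second use of Lemma~\ref{lem:define}, with $P=\partial$, gives
an element of $\Tri(f,g,h)$. This proves (C1).

A diagram is an element of $\Omega(K)$, for a complex $K$ of vertices, arrows
and triangles. By \eqref{eq:tri} there is an equivalence $\Xi(K)\simeq\Lim$ that
preserves the vertex components. Lemma~\ref{lem:cone} gives an apex, the
morphisms $\pi_v$ at the cells $v^*$, and the required triangles at the cells
$k^*$. By Lemma~\ref{lem:det}, both maps
$\Xi_c\leftarrow\Xi(K^\triangleleft)\to\Xi(K)$ are equivalences. Every
$x:\Xi(K^\triangleleft)$ satisfies $|\pi_v|\,x_c=x_v$. This proves (C2).
\end{proof}

\subsection{The encoding and its rules}

A \emph{point constructor} is an entry of $\Omega$ whose type ends in
$\El(S\,u_1\cdots u_n)$, with $S$ a declared sort. Call it \emph{plain} if each
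$u_j$ is a host term, or is built by application alone from host terms, the
arguments of the constructor, and earlier plain constructors. When sorts are
indexed only by host types, as in ordinary and indexed higher inductive types,
every point constructor is plain.

\begin{theorem}\label{thm:main}
Let $\Omega$ be a signature, with host parameters and arities of any size. If
$\Omega$ has sort equations, assume that $\UU$ is univalent. Then there is an
algebra $H:\Omega^\tA$ with the following properties.
\begin{enumerate}
\item For every algebra $\gamma$, the type $\Omega^\tM(H,\gamma)$ is
contractible.
\item For every displayed algebra $H^\tD:\Omega^\tD(H)$, the type
$\Omega^\tS(H,H^\tD)$ is contractible. In particular, $H$ admits dependent
elimination into arbitrary families of small types, with propositional
$\beta$-rules for all constructors.
\item The $\beta$-rules of the recursor hold definitionally for plain
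constructors.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $H$ from Theorem~\ref{thm:abstract} and Lemma~\ref{lem:complete}. We first
prove a filling property.

\smallskip\noindent
\emph{Claim. Let $\sigma$ be a graph cell over a shape $P$ with output $q$, and
let $0$ be a vertex of $N\defeq P\setminus\{q\}$. Suppose that every
$X:\Sort(N)$ is $\{0\}$-determined. Then every element of $\Omega(P)$ with $H$
at $0$ extends to $\sigma$.}
\smallskip

Extend the element to $P^\triangleleft$ by Lemma~\ref{lem:cone}. Let $E$ be the
apex and $\pi:E\to H$ the morphism to the vertex $0$. Attach a new vertex $0'$
labelled $H$, and an arrow from it to the apex labelled $\rec_E$. Call the
resulting shape $K$.

For any telescope $\Xi$, the projection $\Xi(K)\to\Xi_{0'}$ is an equivalence,
because the cone is determined by its apex and the arrow by its source. Every
$x:\Xi(K)$ satisfies
\[
x_0=|\pi\circ\rec_E|(x_{0'})=x_{0'},
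\]
by Theorem~\ref{thm:abstract}. Hence $\Xi(K)\to\Xi_0$ is an equivalence too. So
is $\Xi(N)\to\Xi_0$, by the hypothesis and Lemma~\ref{lem:det}. Thus
$\Xi(K)\to\Xi(N)$ is an equivalence. By Lemma~\ref{lem:det} our element of
$\Omega(K)$ is $N$-determined, and Lemma~\ref{lem:define} proves the claim.

\smallskip
\emph{Parts 1 and 2.} The type of morphisms contains $\rec_\gamma$. The type of
sections is inhabited by the claim, applied to the chain $\tA,\tD$ with
$\sigma=\tS$ and $N=\{0\}$. Now let $f,g$ be two morphisms, or two sections. The
claim for $P=Q_2$ and $N=Q$ gives a bigon from $f$ to $g$, and also one from $f$
to $f$. By Lemma~\ref{lem:bigon}, $f=g$.

\smallskip
\emph{Part 3.} The recursors are projections $\pi_v$ of a cone given by
Lemma~\ref{lem:cone}. That cone is built one entry at a time, and before going
on we may replace each extension by an equal one. In particular we may change
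some components along a path and transport the others. We arrange inductively
that the components at $c$ and $v^*$ have the following forms, definitionally.
For a declared sort $S$ with arguments $\xi$,
\begin{equation}\label{eq:strictsort}
S_c(\xi)\equiv\sum_{w:\prod_vS_v(\pi_v\xi)}R(\xi,w),\qquad
S_{v^*}(\xi)(y)\equiv(\fst y)_v,
\end{equation}
for some family $R$. For a plain constructor $k$ with arguments $\xi$,
\begin{equation}\label{eq:strictcon}
\fst(k_c(\xi))\equiv\lambda v.\,k_v(\pi_v\xi),\qquad k_{v^*}(\xi)\equiv\refl.
\end{equation}
Here $\pi_v\xi$ is obtained by applying the functions $a^\tM$ to the entries of
$\xi$.

For a sort, choose in the proof of Lemma~\ref{lem:cone} the apex $X(K)$, with
its vertex components collected in front, and choose the projections as arrows.
Extend $\xi$ over $K^\triangleleft$ by taking $\refl$ at every starred cell. At
this argument, the application map \eqref{eq:ext} has components $S_c(\xi)$ and
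$S_{v^*}(\xi)$. These are therefore jointly equal to the chosen apex and
projections, and we can impose \eqref{eq:strictsort}.

For a plain constructor with target $S\,u_1\cdots u_n$, the arguments in $\xi$
have $\refl$ at $v^*$, and so do earlier plain constructors. Application under
$\tM$ computes on $\refl$. Hence each $u_j$ that is not a host term has $\refl$
at $v^*$, and $(S\,u_1\cdots u_n)_{v^*}$ is the projection
\eqref{eq:strictsort}. Thus $\fst(k_c(\xi))$ and the $k_{v^*}(\xi)$ form a
family $w$ with paths $w_v=k_v(\pi_v\xi)$. The type of such data is
contractible, so we can impose \eqref{eq:strictcon}. The definitional
$\beta$-rule follows.
\end{proof}

For example, $\UU$ contains pushouts, W-types, the torus, and, for each numeral
$n$, the sphere $\mathsf S^n$ and $n$-truncations. All of them eliminate into
arbitrary small types. The signature $(X:\Sort,\ \eta:I\to\El X)$ gives a
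reflection of any type $I$ into $\UU$.

\section{Conclusion}\label{sec:concl}

\paragraph*{Limitations}
Two restrictions in Theorem~\ref{thm:main} are forced by a variant of the usual
proof-irrelevant set model. Assume enough inaccessible cardinals. Interpret a
type as a set with a tag, which is $1$ for identity types and $0$ for all other
type formers. Interpret $\UU$ by the tagged subsets of $\{\emptyset\}$, and
$\UU_i$ by the tagged sets in a Grothendieck universe. Code functions by their
traces~\cite{Acz}, pairs $(a,b)$ by $(\{0\}\times a)\cup(\{1\}\times b)$, and
$\refl$ by $\emptyset$. Then $\UU$ has the required closure properties.

In this model any two elements of a small type are equal. So no encoding of the
booleans in $\UU$ admits large elimination, which would give a family that is
empty at one constructor and inhabited at the other. Moreover, the signature
\[
X:\Sort,\quad x:\El X,\quad p:(x=_Xx)=_{\Sort}((i:I)\to X)
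\]
has no algebra in the model, since the two sides have different tags. So sort
equations require some additional hypothesis on $\UU$.

Two other points remain open. As in~\cite{AFS}, the $\beta$-rules of the
dependent eliminator are only propositional. We also do not know whether
Theorem~\ref{thm:functor} holds without the associativity law \eqref{eq:assoc}.

\paragraph*{Semantics}
Theorem~\ref{thm:main} is a schema: for each signature it produces terms of the
type theory. It therefore holds in every model, including the realizability
models discussed in~\cite{AFS}. Uemura's cubical assemblies~\cite{Uem} provide a
nontrivial universe that is both impredicative and univalent.

\paragraph*{Related work}
Theorem~\ref{thm:abstract} follows the plan of Freyd's initial object theorem,
whose $\infty$-categorical form is proved in~\cite{NRS}, combined with the use
of idempotents in~\cite{Shu18}. Our shapes are modelled on inverse diagram
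models of type theory~\cite{Shu15,KL}. The relation between initiality and
induction is established for W-types in~\cite{AGS}, for W-suspensions
in~\cite{Soj}, and, by means of limits of algebras, for quotient
inductive-inductive types in~\cite{QIIT}. Set-level encodings of quotients and
coinductive types are given in~\cite{BGW}.

\end{document}
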